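\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\cInd}{\mathsf{cInd}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\CN}{\mathsf{C}_\N}
\newcommand{\TCN}{\mathsf{TC}_\N}
\newcommand{\CLN}{\mathsf{CL}_\N}
\newcommand{\iSh}{\mathsf{iShuffle}}
\newcommand{\cat}{{}^\smallfrown}

\begin{document}

\title{A dichotomy for indivisibility problems and the color hierarchy}
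\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{indivisibility, Weihrauch reducibility, homogeneous structures,
Ramsey theory, reverse mathematics}

\begin{abstract}
The indivisibility problem of a countable structure asks for a monochromatic
copy of it, given a presentation and a finite coloring. Gill analyzed this
problem for the rational order and for the equivalence relation with
infinitely many infinite classes. We show that every indivisible homogeneous
structure with strong amalgamation in a finite relational language behaves
like one of these two, and that its age determines which. In particular, in a
binary language such a structure is computably indivisible exactly when its
age is closed under substitution. We also answer Gill's question of whether an
extra color always raises the Weihrauch degree. It does not: for one computable
graph, every number of colors from two on gives the jump of closed choice on
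$\N$. For the homogeneous structures above, on the other hand, a collapse at
any level forces the problem to compute the Turing jump.
\end{abstract}

\maketitle

\section{Introduction}

A partition theorem can be read as a computational task: the input is a
coloring, and the output is a monochromatic configuration. Weihrauch
reducibility compares such tasks by asking whether one use of the first
suffices to carry out the second uniformly. The theorems we consider say that a
structure survives every finite partition of its points.

\begin{defi}
A \emph{copy} of a countably infinite structure $\calS$ is a subset inducing a
substructure isomorphic to $\calS$. We call $\calS$ \emph{indivisible} if every
finite coloring of its points has a monochromatic copy. The problem
$\Ind\,\calS_k$ takes a presentation $\calA$ of $\calS$ and a $k$-coloring of
$\calA$, and returns the characteristic function of a monochromatic copy. In
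$\Ind\,\calS$ the number $k$ is part of the input, and in $\Ind\,\calS_\N$ it is
finite but not given. The structure is \emph{computably indivisible} if every
instance computes one of its solutions.
\end{defi}

Gill \cite{Gill} studied two examples: the rational order $\Q$, and the
equivalence relation $\calE$ with infinitely many classes, all infinite. The
first is computably indivisible, and $\Ind\,\Q_k$ lies between the pigeonhole
principle $\RT^1_k$ and $\TCN^{k-1}$. The second is not computably indivisible,
and $\Ind\,\calE_k$ lies between the stable and general forms of Ramsey's theorem
for pairs. In both cases each new color raises the degree. Gill proposed a
general study of indivisibility problems and asked whether
$\Ind\,\calS_{k+1}\not\leq_\W\Ind\,\calS_k$ for every indivisible $\calS$.

Our first theorem explains the difference between the two examples. It concerns
structures satisfying the following hypothesis.
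\begin{itemize}
\item[(H)] $\calS$ is an infinite homogeneous structure in a finite relational
language, and its age has strong amalgamation. It is computable with domain
$\N$, and its age is decidable.
\end{itemize}
The second sentence is only a normalization, since our proofs relativize.

\begin{defi}
Let $\bar a$ be a finite tuple from $\calS$ and let $b\notin\bar a$. The
\emph{typeset} $T(\bar a,b)$ is the set of $b'$ such that $(\bar a,b')$ and
$(\bar a,b)$ satisfy the same atomic formulas. It is \emph{full} if every finite
substructure of $\calS$ embeds into it. We say that $\calS$ has \emph{type Q} if
all its typesets are full, and \emph{type E} otherwise.
\end{defi}

The typesets of $\Q$ are intervals, so they are full. In $\calE$, the class of
a point with that point removed is a typeset which is not full.

\begin{thm}\label{dichotomy}
Let $\calS$ be indivisible and satisfy \textup{(H)}, and let $k\geq2$.
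\begin{enumerate}
\item If $\calS$ has type Q, then
$\RT^1_k\leq_\W\Ind\,\calS_k\leq^Z_\W\TCN^{k-1}$ for every oracle $Z$ of PA
degree. No oracle is needed if the language is binary. Moreover $\RT^1_{k+1}$
does not reduce to $\Ind\,\calS_k$ relative to any oracle.
\item If $\calS$ has type E, then it has a computable $2$-coloring all of whose
monochromatic copies have hyperimmune degree. Moreover
$\CN\leq_\W\Ind\,\calS_2$, and $\Ind\,\calS_k$ can find the color of a solution to
any instance of $\Ind\,\calE_k$.
\end{enumerate}
\end{thm}

Thus $\calS$ is indivisible in every $\omega$-model of $\mathsf{WKL}_0$ exactly
when it has type Q. In a binary language, it is computably indivisible exactly
when its age is closed under substitution (Corollary~\ref{char}). On Gill's
question we prove the following.
\begin{itemize}
\item The answer is negative. There is a computable graph $\calG$,
bi-embeddable with the Rado graph, such that
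$\Ind\,\calG_2\equiv_\W\Ind\,\calG_\N\equiv_\W\CN'$ (Theorem~\ref{collapse}).
\item If $\calS$ satisfies (H) and $\Ind\,\calS_{k+1}\leq_\W\Ind\,\calS_k$ for a
single $k$, then $\lim\leq_\W\Ind\,\calS_k$ (Theorem~\ref{strict}). Consequently
the hierarchy is strict for all structures of type Q and for the triangle-free
Henson graph.
\end{itemize}
We do not settle strictness for homogeneous structures whose indivisibility
problems compute $\lim$.

Section~\ref{prelim} lists the benchmarks and the results we quote, and
Section~\ref{homog} collects facts about typesets. The two halves of
Theorem~\ref{dichotomy} are proved in Sections~\ref{typeQ} and~\ref{typeE}.
Section~\ref{colors} treats the color hierarchy, and Section~\ref{further} poses
some questions.

\section{Preliminaries}\label{prelim}

Our reference for Weihrauch complexity is \cite{BGP}. We write $P\leq_\W Q$ if
there are Turing functionals $\Delta,\Psi$ such that $\Delta(p)$ is a
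$Q$-instance for each $P$-instance $p$, and $\Psi(p,q)$ solves $p$ whenever $q$
solves $\Delta(p)$. If both functionals may also consult $Z$, we write
$P\leq^Z_\W Q$. The parallel product is $P\times Q$, the $n$-fold product is
$P^n$, the parallelization is $\widehat P$, and the jump is $P'$. We use the
following problems.
\begin{itemize}
\item $\LPO$ decides whether a binary sequence is identically zero, and $\lim$
finds the limit of a convergent sequence of reals. We have
$\widehat{\LPO}\equiv_\W\lim$.
\item $\CN$ finds an element of a nonempty subset of $\N$ from an enumeration of
its complement. We have $\LPO\leq_\W\CN$. The problem $\TCN$ also accepts the
empty set, and may then return any number.
\item $\RT^1_k$ finds a value taken infinitely often by a given $p\in k^\N$. This
is Weihrauch equivalent to finding an infinite monochromatic set.
\item $\CLN$ does the same for any $p\in\N^\N$ having such a value. We have
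$\CLN\equiv_\W\CN'$ \cite{BGM}.
\item $\iSh_k$ takes a $k$-coloring of $\Q$ and returns an open interval in which
every color that occurs is dense. Pauly, Pradic and Sold\`a \cite{PPS} proved
that $\iSh_k\equiv_\W\TCN^{k-1}$.
\item $\cInd\,\calE_k$ returns the color of some solution to an instance of
$\Ind\,\calE_k$.
\end{itemize}

A problem is \emph{finitely tolerant} if there is a functional $\Theta$ with the
following property: if two instances agree from position $n$ on and $y$ solves
the first, then $\Theta(y,n)$ solves the second. We need the Squashing Theorem
of Dorais, Dzhafarov, Hirst, Mileti and Shafer.

\begin{thm}[\cite{DDHMS}]\label{squash}
Let $P$ and $Q$ have domain $2^\N$, with $P$ finitely tolerant. If
$Q\times P\leq_\W P$, then $\widehat Q\leq_\W P$.
\end{thm}

A set has \emph{hyperimmune degree} if it computes a function with no computable
upper bound. Some $\omega$-model of $\mathsf{WKL}_0$ contains no such set
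\cite{JS}.

\section{Typesets}\label{homog}

In this section $\calS$ satisfies (H). We call a language \emph{binary} if its
relations have arity at most two, and write $\calS\upharpoonright n$ for the
substructure on $\{0,\dots,n-1\}$. We use three standard facts.
\begin{enumerate}
\item[(a)] Typesets are uniformly computable, and strong amalgamation makes each
of them infinite.
\item[(b)] By back-and-forth, any presentation of $\calS$ uniformly computes an
isomorphism with $\calS$. So in a Weihrauch reduction we may take the instances
of $\Ind\,\calS_k$ to be colorings of $\calS$ itself. Likewise, a copy $B$ uniformly
computes an embedding of $\calS$ onto $B$.
\item[(c)] Deleting finitely many points from a copy leaves a copy, because the
extension property is preserved by (a).
\end{enumerate}

\begin{lem}\label{greedy}
Let $g\colon\calS\to\calS$ be an embedding, and suppose that $X\subseteq\N$ meets
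$g[T]$ for every typeset $T$. Then $g\oplus X$ uniformly computes a copy of
$\calS$ contained in $X$.
\end{lem}
\begin{proof}
The set $Y=g^{-1}[X]$ meets every typeset. Given a typeset $T$ and a finite set
$F$, we can enlarge the parameters of $T$ to obtain a typeset contained in
$T\setminus F$. Hence $Y$ meets every typeset in an infinite set.

Define an embedding $h\colon\calS\to Y$ by recursion. Once $h$ is defined on
$\calS\upharpoonright n$, homogeneity shows that the admissible values of $h(n)$
form a typeset. Choose the least admissible value in $Y$ whose image under $g$
exceeds all earlier values of $g\circ h$. Then $g\circ h$ is an increasing
embedding into $X$, so its range is computable from $g\oplus X$.
\end{proof}

\begin{lem}\label{embed}
Suppose that $\calS$ has type Q and $Z$ has PA degree. Then there are embeddings
$e_T\colon\calS\to T$, for all typesets $T$, which are uniformly $Z$-computable.
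If the language is binary, they can be taken uniformly computable.
\end{lem}
\begin{proof}
Let $T=T(\bar a,b)$. Form a tree whose level $n$ consists of the atomic diagrams
of tuples $(\bar a,b_0,\dots,b_{n-1})$ for which $j\mapsto b_j$ embeds
$\calS\upharpoonright n$ into $T$. The language is finite, so the tree is computably
bounded. By homogeneity, a finite diagram extending that of $\bar a$ is realized
over $\bar a$ exactly when it describes a member of the age, so the tree is
computable. It is infinite because $T$ is full.

All of this is uniform in $T$, so $Z$ uniformly computes a path through each
tree. By homogeneity we can realize such a path one point at a time, which gives
$e_T$. In a binary language the diagram of $(\bar a,b_0,\dots,b_{n-1})$ is
determined by $T$ and $\calS\upharpoonright n$. Each tree then has a single path,
which is uniformly computable.
\end{proof}

\section{Structures of type Q}\label{typeQ}

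\subsection{Prior related work}
The role of typesets in indivisibility goes back to El-Zahar and Sauer
\cite{ES}. Guingona and Parnes \cite{GP} study a condition close to type Q under
the name \emph{definable self-similarity}. That such a condition implies
indivisibility is a familiar density argument: either a color meets every
typeset, or some typeset omits it. For $\Q$, the uniform content of this argument
was determined in \cite{PPS} and applied to $\Ind\,\Q$ in \cite{Gill}. We show
that their bound holds for every structure of type Q.

\subsection{The Weihrauch degree}
Throughout this subsection $\calS$ satisfies (H) and has type Q. Copies are
infinite, so $\RT^1_k\leq_\W\Ind\,\calS_k$.

\begin{prop}\label{upper}
If the embeddings $e_T$ are uniformly $Z$-computable, then
$\Ind\,\calS_k\leq^Z_\W\iSh_k$.
\end{prop}
\begin{proof}
Order $\Z^{<\N}$ by comparing $\sigma\cat(-\frac12)$ with $\tau\cat(-\frac12)$
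lexicographically, and let $[\sigma]$ be the set of extensions of $\sigma$. If
$\alpha<\beta$, then the interval $(\alpha,\beta)$ contains $[\beta\cat(-1)]$ when
$\beta$ extends $\alpha$, and contains $[\alpha\cat0]$ otherwise. Also
$\sigma\cat(-1)<\sigma<\sigma\cat0$, and $[\sigma]$ contains the interval
$(\sigma,\sigma\cat0)$. In particular this order is computably isomorphic to $\Q$.

List the typesets as $T_t$, $t\in\Z$. For $\sigma=(t_1,\dots,t_r)$ put
\[
 g_\sigma=e_{T_{t_1}}\circ\dots\circ e_{T_{t_r}},
\]
with the identity for the empty string. If $\tau$ extends $\sigma\cat t$, then
the range of $g_\tau$ is contained in $g_\sigma[T_t]$.

Given a $k$-coloring $c$ of $\calS$, let $d(\sigma)=c(g_\sigma(0))$. From an
$\iSh_k$-solution $I$ for $d$, compute $\sigma$ with $[\sigma]\subseteq I$, and let
$i=d(\sigma)$. The color $i$ is dense in $I$. So for every $t$ there is
$\tau\in[\sigma\cat t]$ with $d(\tau)=i$, and then $g_\tau(0)$ is a point of
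$g_\sigma[T_t]$ of color $i$. Apply Lemma~\ref{greedy} to $g_\sigma$ and
$c^{-1}(i)$.
\end{proof}

The next lemma gives the nonreduction relative to all oracles at once.

\begin{lem}\label{baire}
Let $J$ and $C$ be finite sets with $|C|<|J|$. There are no continuous maps
$\Delta$ and $\Psi$ such that $\Delta$ sends each $p\in J^\N$ to a coloring
$\calS\to C$, and $\Psi(p,B)$ is a value taken infinitely often by $p$ whenever
$B$ is a $\Delta(p)$-monochromatic copy.
\end{lem}
\begin{proof}
We argue by induction on $|C|$. If $C$ is empty there are no colorings, so
suppose $i\in C$ and that $\Delta,\Psi$ exist. Let $X$ be the set of $p$ such that
the color $i$ of $\Delta(p)$ meets every typeset. On $X$, Lemma~\ref{greedy} gives
a copy $B(p)$ of color $i$ depending continuously on $p$.

We claim that there are a string $\tau$ and $j\in J$ such that the closed set
$Y=\tau\cat(J\setminus\{j\})^\N$ is disjoint from $X$. This is clear if $X$ is
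empty. Otherwise take $p\in X$ and let $j=\Psi(p,B(p))$. By continuity, $p$ has an
initial segment $\tau$ such that $\Psi(p',B(p'))=j$ for all $p'\in X$ extending
$\tau$. Members of $Y$ take the value $j$ finitely often, so they are not in $X$.

The set $Y$ is nonempty, since $|J|\geq2$. It is covered by the countably many
closed sets
\[
 \{p:\text{no point of $T$ has $\Delta(p)$-color $i$}\},
\]
where $T$ ranges over typesets. By the Baire category theorem, there are
$\rho\supseteq\tau$ and $T$ such that $\Delta(\rho\cat q)$ omits $i$ on $T$ for
every $q\in(J\setminus\{j\})^\N$. The maps
\[
 q\mapsto\Delta(\rho\cat q)\circ e_T
 \qquad\text{and}\qquad
 (q,B)\mapsto\Psi(\rho\cat q,e_T[B])
\]
contradict the inductive hypothesis for $J\setminus\{j\}$ and $C\setminus\{i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}(1)]
The upper bound follows from Lemma~\ref{embed}, Proposition~\ref{upper} and
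$\iSh_k\equiv_\W\TCN^{k-1}$. By (b), a reduction of $\RT^1_{k+1}$ to $\Ind\,\calS_k$
relative to any oracle would contradict Lemma~\ref{baire}.
\end{proof}

The Rado graph, the random tournament, the generic partial order and the generic
permutation all have type Q, and their languages are binary.

\section{Structures of type E}\label{typeE}

Now let $\calS$ be indivisible, satisfy (H), and have type E. Examples include
$\calE$, the Henson graphs, and the Urysohn space with distances
$\{1,\dots,m\}$ for $m\geq3$ \cite{NS}. Gill \cite{GillHenson} showed that the
Henson graphs are not computably indivisible; see \cite{CDM} for further work on
their colorings.

We first divide $\calS$ into pieces which play the part of the classes of
$\calE$. In the language of ideals, this is a Kat\v{e}tov reduction of
$\mathrm{Fin}\times\mathrm{Fin}$ to the ideal of sets containing no copy. Such
reductions underlie the descriptive dichotomy in \cite{DS,LR}.

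\begin{lem}\label{pieces}
There is a computable function $\nu\colon\N\to\N$ with these properties.
\begin{enumerate}
\item[(i)] For each $N$, the set $\{z:\nu(z)\leq N\}$ contains no copy.
\item[(ii)] From a copy $B$ one can uniformly compute an $n$ such that
$\nu(z)\leq n$ for infinitely many $z\in B$.
\item[(iii)] For each copy $B$, there are infinitely many $n$ such that
$B\cap\nu^{-1}(n)$ is infinite.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a typeset $T=T(\bar a,b)$ which is not full. It contains no copy. Computably
list as $\bar a_0,\bar a_1,\dotsc$ the tuples with the same atomic diagram as
$\bar a$, and let $O_n$ be the set of $b'$ such that $(\bar a_n,b')$ has the same
atomic diagram as $(\bar a,b)$. The $O_n$ are exactly the images of $T$ under
automorphisms, so none of them contains a copy.

Coloring each point by its atomic diagram shows, by indivisibility, that all
points have the same diagram. So the automorphism group is transitive and the
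$O_n$ cover $\calS$. Let $\nu(z)$ be the least $n$ with $z\in O_n$.

If $\nu\leq N$ on a copy, then $\nu$ is a finite coloring of that copy. A
monochromatic subcopy lies in a single $O_n$, which is impossible. This proves
(i).

For (ii), compute an embedding $g\colon\calS\to B$ and the $n$ with
$\bar a_n=g(\bar a)$. The infinite set $g[T]$ is contained in $B\cap O_n$.

For (iii), fix $N$. By (i) and indivisibility, $B$ has a subcopy on which $\nu>N$.
By (ii), $\nu$ is bounded on an infinite part of that subcopy. So it takes some
value greater than $N$ infinitely often on $B$.
\end{proof}

The following construction extends the one for Henson graphs in
\cite{GillHenson}, and diagonalizes against computable bounds as well as
computable copies.

\begin{prop}\label{hyper}
There is a computable $2$-coloring of $\calS$ all of whose monochromatic copies
have hyperimmune degree.
\end{prop}
\begin{proof}
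Let $\varphi_e$ be the $e$th partial computable function. We define $c(s)$ at stage
$s$. For $r=\langle e,i\rangle$ with $i<2$, let $\ell_r(s)$ be the largest
$\ell\leq s$ such that
\begin{itemize}
\item $\varphi_e(0),\dots,\varphi_e(\ell-1)$ converge within $s$ steps, and
\item some embedding $h$ of $\calS\upharpoonright\ell$ into $\{z<s:c(z)=i\}$
satisfies $h(n)\leq\varphi_e(n)$ for all $n<\ell$.
\end{itemize}
This is nondecreasing in $s$. If $\nu(s)<\ell_r(s)$ for some $r\leq s$, take the
least such $r=\langle e,i\rangle$ and set $c(s)=1-i$. Otherwise set $c(s)=0$.

By K\"onig's lemma, $\ell_r$ is unbounded exactly when $\varphi_e$ is total and
bounds an embedding of $\calS$ into $c^{-1}(i)$. We claim this never happens.
Suppose that $r=\langle e,i\rangle$ is least with $\ell_r$ unbounded, and let $B$
be the range of such an embedding. Choose $N$ bounding $\ell_{r'}$ for all $r'<r$.
By Lemma~\ref{pieces}(iii), there is $n\geq N$ with $B\cap\nu^{-1}(n)$ infinite.
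For all large $s$ in this set, $r$ is the least index with $\nu(s)<\ell_r(s)$. Hence
$c(s)=1-i$, although $B$ has color $i$. This proves the claim.

By (b), any monochromatic copy computes a monochromatic embedding of $\calS$, and
by the claim that embedding has no computable bound.
\end{proof}

Next we show that one additional color absorbs an instance of $\CN$.

\begin{prop}\label{absorb}
For all $k\geq1$, we have $\CN\times\Ind\,\calS_k\leq_\W\Ind\,\calS_{k+1}$.
\end{prop}
\begin{proof}
Suppose we are given a $\CN$-instance and a coloring $d\colon\calS\to k$. Let $x_s$
be the least number not enumerated by stage $s$, and let $m_s$ be the least $t$
with $x_t=x_s$. The sequence $(m_s)$ is nondecreasing and has a finite limit $m$,
and $x_n$ solves the $\CN$-instance for every $n\geq m$. Define
\[
 c(s)=\begin{cases} k&\text{if }\nu(s)\leq m_s,\\ d(s)&\text{otherwise.}\end{cases}
\]
Let $B$ be a $c$-monochromatic copy. Points of color $k$ satisfy $\nu\leq m$, so by
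Lemma~\ref{pieces}(i) the color of $B$ is not $k$. Thus $B$ is monochromatic for $d$.

Compute $n$ from $B$ as in Lemma~\ref{pieces}(ii). All but finitely many points with
$\nu\leq m$ have color $k$, so $n>m$. Return $x_n$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}(2)]
The first assertion is Proposition~\ref{hyper}, and $\CN\leq_\W\Ind\,\calS_2$ is the
case $k=1$ of Proposition~\ref{absorb}. It remains to show that
$\cInd\,\calE_k\leq_\W\Ind\,\calS_k$.

Present $\calE$ on $\N\times\N$, with classes $\{n\}\times\N$. Given
$d\colon\N\times\N\to k$, put $c(z)=d(\nu(z),z)$. If $c$ has a copy of color $i$, then
by Lemma~\ref{pieces}(iii) infinitely many classes contain infinitely many points of
$d$-color $i$. So $d$ has a copy of $\calE$ of color $i$.
\end{proof}

Suppose the language is binary, $A$ and $G$ are finite structures, and $b\in A$. To
\emph{substitute} $G$ for $b$ is to replace $b$ by $G$, relating each point of $G$ to
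$A\setminus\{b\}$ as $b$ was.

\begin{cor}\label{char}
Let $\calS$ be indivisible and satisfy \textup{(H)}.
\begin{enumerate}
\item[(i)] $\calS$ has type Q if and only if, in every $\omega$-model of
$\mathsf{WKL}_0$, each instance of $\Ind\,\calS$ has a solution.
\item[(ii)] If the language is binary, then $\calS$ is computably indivisible if and
only if its age is closed under substitution.
\end{enumerate}
\end{cor}
\begin{proof}
Solutions to $\TCN^{k-1}$ are finite objects. So in type Q, every instance has a
solution computable from that instance together with any set of PA degree. If the
language is binary, the instance alone suffices. In type E, the coloring of
Proposition~\ref{hyper} has no computable solution, and no solution in an
$\omega$-model of $\mathsf{WKL}_0$ without sets of hyperimmune degree.

This proves (i), and reduces (ii) to identifying type Q. In a binary language, a
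member $G$ of the age embeds into $T(\bar a,b)$ exactly when substituting $G$ for $b$
in $\bar a\cup\{b\}$ gives a member of the age. So type Q is the same as closure under
substitution.
\end{proof}

\section{The color hierarchy}\label{colors}

\subsection{Homogeneous structures}
The Squashing Theorem was used in \cite{DDHMS} to separate $k$ colors from $2k$
colors in Ramsey's theorem. Hirschfeldt and Jockusch \cite{HJ} and Brattka and
Rakotoniaina \cite{BR} then separated $k$ from $k+1$. Proposition~\ref{absorb}
makes an argument of this kind available for every structure of type E.

\begin{thm}\label{strict}
Let $\calS$ be indivisible and satisfy \textup{(H)}. If
$\Ind\,\calS_{k+1}\leq_\W\Ind\,\calS_k$, then $\calS$ has type E and
$\lim\leq_\W\Ind\,\calS_k$.
\end{thm}
\begin{proof}
We have $\RT^1_{k+1}\leq_\W\Ind\,\calS_{k+1}\leq_\W\Ind\,\calS_k$, so
Lemma~\ref{baire} rules out type Q. By Proposition~\ref{absorb},
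\[
 \LPO\times\Ind\,\calS_k\leq_\W\Ind\,\calS_{k+1}\leq_\W\Ind\,\calS_k.
\]
Read each $p\in2^\N$ as a $k$-coloring of $\calS$, in which the color of $z$ is the
number of ones in the $z$th block of $k$ bits, capped at $k-1$. By (b), this
gives a problem $P\equiv_\W\Ind\,\calS_k$ with domain $2^\N$. It is finitely
tolerant by (c), as $\Theta(B,n)$ can delete the points below $n$.
Theorem~\ref{squash} now gives $\lim\equiv_\W\widehat{\LPO}\leq_\W P$.
\end{proof}

\begin{cor}
Let $\calS$ satisfy \textup{(H)}. If $\calS$ is indivisible in some $\omega$-model
of $\mathsf{RCA}_0$ which is not closed under the jump, then
$\Ind\,\calS_k<_\W\Ind\,\calS_{k+1}$ for all $k$. \qed
\end{cor}

This applies to the triangle-free Henson graph by the work of Liu and Patey
\cite{LP}. It also applies to $\calE$ by Seetapun's theorem \cite{SS}, since
$\Ind\,\calE_k\leq_\W\RT^2_k$; strictness for $\calE$ was proved differently in
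\cite{Gill}.

\subsection{A collapsing hierarchy}
Without homogeneity, the presentation can carry information that a coloring forces
into every solution. We begin with a general upper bound.

\begin{lem}\label{top}
Let $\calS$ be any countable structure. Suppose that every instance $(\calA,c)$ of
$\Ind\,\calS_\N$ computes a $c$-monochromatic embedding $\calA\to\calA$ together
with its range. Then $\Ind\,\calS_\N\leq_\W\CLN$.
\end{lem}
\begin{proof}
The statement that $e$ is an $(\calA\oplus c)$-index for such an embedding and its
range is $\Pi^0_2$ in $\calA\oplus c$. Write it as ``$\theta(e,s)$ holds for
infinitely many $s$'', with $\theta$ decidable from $\calA\oplus c$. Run through all
pairs $(e,s)$, and list $e$ each time $\theta(e,s)$ holds. By hypothesis this produces
an instance of $\CLN$. Each of its solutions is an index from which the return
functional computes a monochromatic copy.
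\end{proof}

Let $\calR$ be the Rado graph. Take the disjoint union of countably many copies of
$\calR$ and countably many copies of each finite connected graph. Add one more
vertex, the \emph{apex}, adjacent to all the others, and call the result $\calG$.
This graph is computable and connected. It contains $\calR$ and embeds into $\calR$,
so it is indivisible.

\begin{thm}\label{collapse}
For every $k\geq2$,
\[
 \Ind\,\calG_k\equiv_\W\Ind\,\calG\equiv_\W\Ind\,\calG_\N\equiv_\W\CN'.
\]
\end{thm}
\begin{proof}
Since $\Ind\,\calG_2\leq_\W\Ind\,\calG_k\leq_\W\Ind\,\calG\leq_\W\Ind\,\calG_\N$, it
suffices to show that $\CLN\leq_\W\Ind\,\calG_2$ and $\Ind\,\calG_\N\leq_\W\CLN$.

Let $q$ be an instance of $\CLN$, and fix a computable presentation of $\calR$. We
build a graph $\calA$ in stages, numbering its vertices in order of creation. It has
an apex, and pieces $G_{n,j}$ for $n,j\in\N$, which are initially empty. At stage $s$
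we do two things.
\begin{itemize}
\item We add the $s$th graph from a computable list in which every finite connected
graph occurs infinitely often.
\item For each $j\leq s$ we add a vertex to $G_{q(s),j}$, so that this piece remains
a copy of an initial segment of $\calR$.
\end{itemize}
Every new vertex is joined to the apex. There are no other edges between different
pieces or listed graphs.

If $q$ takes the value $n$ infinitely often, then every $G_{n,j}$ is isomorphic to
$\calR$. Otherwise every $G_{n,j}$ is finite. Some value is taken infinitely often, so
after the apex is removed there are infinitely many components isomorphic to $\calR$.
All other components are finite, and each finite connected graph occurs infinitely
often. Hence $\calA\cong\calG$.

Color the apex red and all other vertices blue. A monochromatic copy $B$ of $\calG$ is
infinite, so it is blue. It is also connected, so it lies in one infinite component of
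the blue graph. Thus $B\subseteq G_{n,j}$ for some $n$ taken infinitely often by $q$.
The return functional finds any vertex of $B$ and reads off $n$. This proves
$\CLN\leq_\W\Ind\,\calG_2$.

For the other reduction, let $(\calA,c)$ be any instance of $\Ind\,\calG_\N$.
Nonuniformly fix the apex and a vertex $z$ in one of the components isomorphic to
$\calR$. The neighbors of $z$ other than the apex form an $\calA$-computable copy of
$\calR$. By Corollary~\ref{char}(ii), this set contains a monochromatic copy $R$ of
$\calR$ computable from $\calA\oplus c$. The extension property of $R$ lets us compute
an increasing embedding of $\calA$ into $R$, and its range is then computable from
$\calA\oplus c$ too. Lemma~\ref{top} applies.
\end{proof}

So $\calG$ has the greatest degree among the structures covered by Lemma~\ref{top}, and
reaches it with two colors. The hierarchy for $\calR$ is strict by
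Theorem~\ref{strict}. Strictness is therefore not an invariant of bi-embeddability, even
among computably indivisible graphs.

\section{Further directions}\label{further}

Theorems~\ref{strict} and~\ref{collapse} leave one case of the color question open
under (H).

\begin{qu}
Is there an indivisible $\calS$ satisfying (H) with
$\Ind\,\calS_{k+1}\leq_\W\Ind\,\calS_k$ for some $k$?
\end{qu}

Gill proved that $\CN\not\leq_\W\Ind\,\Q$, while we have seen that
$\CN\leq_\W\Ind\,\calS_2$ in type E. A positive answer to the next question would make
this reduction another test for the dichotomy.

\begin{qu}
Is $\CN\not\leq_\W\Ind\,\calS$ for every $\calS$ of type Q?
\end{qu}

We do not know whether the oracle in Theorem~\ref{dichotomy}(1) is ever needed. By
Proposition~\ref{upper}, an example would have a relation of arity at least three, and
its typesets would admit no uniformly computable embeddings of the whole structure.

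Finally, strong amalgamation is what makes all typesets infinite, and we used this in
both halves of the dichotomy. It would be interesting to find a criterion for computable
indivisibility which allows finite typesets. Hindman's theorem is an indivisibility
theorem of this kind, for the countable projective space over the two-element field.

\end{document}
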